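\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\dist{\mathrm{dist}}
\def\DG{\mathrm{DG}}

\title{\textbf{Simplex-Delaunay Graphs Are Spanners\\ Exactly up to Dimension Four}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chew proved in 1989 that the Delaunay graph defined by empty equilateral
  triangles is a spanner. We determine the dimensions in which his theorem
  holds: the Delaunay graph defined by empty homothets of a $d$-dimensional
  simplex has bounded stretch factor if and only if $d\le 4$. For each
  $d\ge 5$ we construct sets of $n$ points on which the stretch factor is
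  $\Omega((\log n/\log\log n)^{1/4})$.

  The lower bound holds for every join of two convex bodies of dimension at
  least two. Thus the planar theorem that every convex distance function
  yields a spanner fails in higher dimension even for the simplest polytope.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points and let $C$ be a convex body. The Delaunay
graph of $P$ with respect to $C$ joins two points whenever they lie on the
boundary of a scaled and translated copy of $C$ with no point of $P$ inside.
A disk gives the classical Delaunay triangulation, a square gives the $L_1$-
or $L_\infty$-Delaunay triangulation, and an equilateral triangle gives the
triangular distance, or TD-, Delaunay triangulation. These graphs are
\emph{spanners}: distances along their edges exceed Euclidean distances by at
most a constant factor, called the stretch factor.

This property was discovered by Chew, first for the square~\cite{Chew86} and
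then for the triangle~\cite{Chew89}. Dobkin, Friedman and
Supowit~\cite{DFS90} proved it for the disk, and Bose, Carmi, Collette and
Smid~\cite{BCCS08} for every convex body in the plane. Much of the later work
has sought exact constants; see Table~\ref{ta:related} and the
survey~\cite{BS13}. Bonichon, Gavoille, Hanusse and
Perkovi\'c~\cite{BGHP12} settled the square and proposed the study of other
convex distance functions. The regular hexagon~\cite{DPT20},
rectangles~\cite{RSSW22} and parallelograms~\cite{BDN23} followed. For the
disk, Mo, Cheng and Ding~\cite{MCD26} lowered Xia's bound of
$1.998$~\cite{Xia13} to $1.5949$, against a lower bound of
$1.5932$~\cite{XZ11}. The exact value is announced in~\cite{Ram26}, which
also reports an independent proof by Yutong Ai.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcr}
\textbf{Paper} & \textbf{Shape} & \textbf{Dimension} & \textbf{Stretch factor}\\ \hline\hline
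\cite{XZ11,MCD26} & disk & $2$ & between $1.5932$ and $1.5949$\\ \hline
\cite{BGHP12} & square & $2$ & $\sqrt{4+2\sqrt2}$\\ \hline
\cite{DPT20} & regular hexagon & $2$ & $2$\\ \hline
\cite{BCCS08} & any convex body & $2$ & bounded\\ \hline
\cite{Chew89} & regular simplex & $2$ & $2$\\ \hline
\textbf{[this paper]} & regular simplex & $\le 4$ & less than $380$\\ \hline
\textbf{[this paper]} & any simplex & $\ge 5$ & $\Omega((\log n/\log\log n)^{1/4})$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Worst-case stretch factors of Delaunay graphs on $n$ points.}
\label{ta:related}
\end{table}

In the plane, then, the shape affects only the constant. Is an empty-region
rule by itself enough to guarantee short paths, or is planarity essential?
The planar proofs do not tell. They typically follow the two sides of a chain
of triangles, and this has no counterpart in space.

The simplex is the natural test case. Its homothets are closed under
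intersection, so any two points lie in a unique smallest homothet, and this
one region decides whether they are adjacent. The resulting graphs are
studied in several settings. In the plane they are the half-$\Theta_6$-graphs
and are tied to orthogonal surfaces~\cite{BGHI10}. In higher dimension they
are the graphs of the TD-Delaunay complexes of order dimension
theory~\cite{GI18}. They are also the Delaunay graphs of the asymmetric
tropical distance, and are closely related to Scarf
complexes~\cite{BPS98,CJ22}. We know of no earlier result that decides
whether they are spanners in any dimension $d\ge4$.

\paragraph{Our contributions.}
We answer the question in every dimension. Simplex-Delaunay graphs are
spanners for $d\le4$ (Proposition~\ref{pr:upper}), and they are not spanners
for $d\ge5$ (Theorem~\ref{th:main}). So Chew's theorem outlasts planarity by
exactly two dimensions. The counterexample can be taken in general position,
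and it applies to all joins of two convex bodies of dimension at least two.

For the upper bound we move the two ends of the path toward each other. A
simplex of dimension at most four has at most five facets, so at any moment
one of the two ends lies on all but at most two facets of the smallest
homothet containing both. We show that this end can be advanced at a
controlled cost.

For the lower bound we view $\R^5$ as a time axis together with two planes.
We replace a segment by a chain of interlocking but disjoint pieces, arranged
so that a Delaunay edge between two pieces makes almost no progress in time.
Every path must then pay for sideways steps. If the pieces deviate from the
segment at speed $\eps$, this cost is linear in $\eps$. In each of the two
planes we can make the deviation orthogonal to the velocity of the segment,
so that the squared speed grows only by $\eps^2$. The replacement can
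therefore be repeated about $1/\eps^2$ times, and the costs add up without
bound.

Recursive replacement of segments is a known way to build non-spanners; Jin,
Li and Zhan~\cite{JLZ18} use it for odd Yao-Yao graphs. The use of many small
orthogonal corrugations goes back to Nash~\cite{Nash54}. Our proofs do not
depend on any outside result.

\section{Preliminaries}

We write $|x|$ for the Euclidean norm. A \emph{convex body} $C\subset\R^d$ is
a compact convex set with nonempty interior, and a \emph{homothet} of $C$ is
a set $x+\lambda C$ with $\lambda>0$. For a finite set $P\subset\R^d$, the
\emph{Delaunay graph} $G=\DG_C(P)$ has an edge $pq$, of length $|p-q|$,
whenever some homothet of $C$ contains $p$ and $q$ and has no point of $P$ in
its interior. Its \emph{stretch factor} is the maximum of
$\dist_G(p,q)/|p-q|$ over distinct $p,q\in P$.

If an invertible affine map is applied to both $C$ and $P$, the edges stay
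the same, and the stretch factor changes by a factor bounded in terms of the
map alone. Boundedness of the stretch factor is therefore an affine invariant
of $C$. In particular, all simplices of a given dimension behave alike.

For the rest of this section, $C$ is a regular simplex. We identify $\R^d$
with the hyperplane $x_1+\dots+x_{d+1}=0$ of $\R^{d+1}$, so that the
homothets of $C$ are the sets
\[
  \Delta(u)=\{x : x_i\le u_i \text{ for all } i\},\qquad \textstyle\sum_i u_i>0 .
\]
These coordinates are standard; see~\cite{GI18}. The smallest homothet
containing two distinct points $p$ and $q$ is $\Delta(p\vee q)$, where
$p\vee q$ is their coordinatewise maximum. Hence
\begin{equation}\label{eq:edge}
  pq \text{ is an edge}\iff
  \text{no } x\in P \text{ has } x_i<\max(p_i,q_i)\text{ for all } i .
\end{equation}
It is convenient to measure lengths with the metric
\[
  \sigma(p,q)=\sum_i\max(p_i,q_i)=\sum_i\max(q_i-p_i,0)=\tfrac12\sum_i|p_i-q_i| .
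\]
For $x\in\Delta(p\vee q)$, the numbers $\max(p_i,q_i)-x_i$ are nonnegative
and add up to $\sigma(p,q)$. Therefore
\begin{equation}\label{eq:range}
  \text{the sum of any fixed set of coordinates varies by at most }
  \sigma(p,q)\text{ on }\Delta(p\vee q).
\end{equation}
In particular, any two points of $\Delta(p\vee q)$ are at $\sigma$-distance
at most $\sigma(p,q)$.

We can now prove the positive half of our result.

\begin{proposition}\label{pr:upper}
  If $C$ is a regular simplex of dimension $d\le4$, then $\DG_C(P)$ has
  stretch factor at most $120\sqrt{10}<380$ for every finite set $P$.
\end{proposition}

We may assume that $P$ is in \emph{general position}, meaning that no two of
its points agree in a coordinate. Indeed, by~\eqref{eq:edge} a sufficiently
small perturbation creates no new edge, so the general case follows by taking
a limit.

Let $Q(p,q)=P\cap\Delta(p\vee q)$, with $Q(p,p)=\{p\}$. We measure progress
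by
\[
  W(p,q)=\sum_i\Bigl(\max_{x\in Q(p,q)}x_i-\min_{x\in Q(p,q)}x_i\Bigr).
\]
We write $\dist_\sigma$ for the distance in $\DG_C(P)$ when edges are
measured with $\sigma$.

\begin{lemma}\label{le:phase}
  Let $d\le4$, let $s,t\in P$ be distinct, and put $L=\sigma(s,t)$. There
  are $s',t'\in P$ with
  \[
    \dist_\sigma(s,s')+\dist_\sigma(t,t')\le 6L
    \qquad\text{and}\qquad W(s',t')\le W(s,t)-L/8 .
  \]
\end{lemma}

\begin{proof}
At most four of the differences $t_i-s_i$ are positive, so there is an index
$a$ with $t_a-s_a\ge L/4$. Likewise there is an index $b$ with
$s_b-t_b\ge L/4$. Put $A=(s_a+t_a)/2$ and $B=(s_b+t_b)/2$. We place two
tokens at $p=s$ and $q=t$, and we move them for as long as
\begin{equation}\label{eq:run}
  p_a<A<q_a\qquad\text{and}\qquad q_b<B<p_b .
\end{equation}
Each move takes one token to another point of $Q(p,q)$. No coordinate of
$p\vee q$ ever increases, so $Q(p,q)$ can only shrink. It does shrink at each
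move, because the moving token is the unique maximizer of some coordinate on
$Q(p,q)$, so that its old position is lost. Thus the process ends.

Call $i$ a \emph{deficit} of $p$ if $p_i<q_i$, and a deficit of $q$
otherwise. There are at most five coordinates, so one of the tokens has at
most two deficits. We always move such a token. We describe the moves of $p$;
those of $q$ are symmetric, with $b$ and $B$ in place of $a$ and $A$. Note
that $a$ is a deficit of $p$ by~\eqref{eq:run}. Let
\[
  V=\{x\in Q(p,q)\setminus\{p\} : x_a<A\}.
\]
The token $p$ goes to a point $r$ chosen as follows.

\smallskip\noindent\textbf{Exit.} If $V$ is empty, $r$ is the point of
$Q(p,q)\setminus\{p\}$ with smallest coordinate $a$. Then $r_a\ge A$, and the
process ends.

\smallskip\noindent\textbf{Climb.} Suppose that $p$ has not yet made a sweep,
and that some $x\in V$ has $x_i<p_i$ for all $i\ne a$. Among these points,
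$r$ is the one with smallest coordinate $a$.

\smallskip\noindent\textbf{Sweep.} In all other cases $p$ makes a sweep.
Consider the first time this happens. Every point of $V$ is smaller than $p$
in each coordinate that is not a deficit of $p$. Since $V\neq\emptyset$ and
no climb is possible, $p$ has a second deficit $j$, and
\begin{equation}\label{eq:min}
  x_j>p_j\qquad\text{for all }x\in V .
\end{equation}
We keep this index $j$ for all later sweeps of $p$. In each sweep, $r$ is the
point of $V$ with smallest coordinate $j$. This choice
preserves~\eqref{eq:min}, and so does any move of $q$, which can only shrink
$V$. At each sweep $V$ is nonempty, so~\eqref{eq:min} forces $q_j>p_j$. Hence
at \emph{every} sweep the deficits of $p$ are exactly $a$ and $j$.

\smallskip
Each move follows an edge. Otherwise, by~\eqref{eq:edge}, some $x\in P$ has
$x_i<\max(p_i,r_i)$ for all $i$. Such a point belongs to
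$Q(p,q)\setminus\{p\}$. In an exit it has $x_a<r_a$. In a climb it has
$x_a<r_a<A$ and $x_i<p_i$ for all $i\ne a$. In a sweep it has $x_a<A$ and
$x_j<r_j$. Each case contradicts the choice of $r$.

Next we add up the lengths. A climb has $\sigma$-length $r_a-p_a$, and the
climbs of $p$ precede its other moves. They cost at most $A-s_a\le L/2$ in
total. In a sweep, coordinate $j$ increases and all coordinates other than
$a$ and $j$ decrease. So the sum of coordinates $a$ and $j$ increases, and
\[
  \sigma(p,r)=(r_j-p_j)+\max(r_a-p_a,0)\le (r_j-p_j)+\bigl((r_a+r_j)-(p_a+p_j)\bigr).
\]
Both terms on the right telescope. By~\eqref{eq:range}, the sweeps of $p$
cost at most $2L$ in total. The same bounds hold for $q$, and there is at
most one exit, of length at most $L$. The total is at most
$2(L/2+2L)+L=6L$.

Let $s',t'$ be the final positions, and assume by symmetry that $p$ moved
last. If this move was an exit, all points of $Q(s',t')$ have
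$x_a\ge A\ge s_a+L/8$. If it was not, then~\eqref{eq:run} failed because
$p_b\le B$, and all points of $Q(s',t')$ have $x_b\le B\le s_b-L/8$. In both
cases one term of $W$ has dropped by at least $L/8$, and no term has
increased.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:upper}]
Lemma~\ref{le:phase} and induction on the finitely many values of $W$ give
$\dist_\sigma(s,t)\le48\,W(s,t)$. By~\eqref{eq:range}, this is at most
$240\,\sigma(s,t)$. Every edge satisfies $|p-q|\le\sqrt2\,\sigma(p,q)$, and
$\sigma(s,t)\le\frac{\sqrt5}{2}|s-t|$ by the Cauchy--Schwarz inequality. The
bound follows.
\end{proof}

\section{Main result}

Let $C_1\subset\R^{d_1}$ and $C_2\subset\R^{d_2}$ be convex bodies. A
\emph{join} of $C_1$ and $C_2$ is the image, under an invertible affine map,
of the convex body
\begin{equation}\label{eq:join}
  \{(\theta,\ \theta y,\ (1-\theta)z) : 0\le\theta\le1,\ y\in C_1,\ z\in C_2\}
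  \subset\R^{1+d_1+d_2}.
\end{equation}
This is the convex hull of copies of $C_1$ and $C_2$ placed in skew
subspaces.

\begin{theorem}\label{th:main}
  Let $C$ be a join of two convex bodies, each of dimension at least two.
  There is a constant $c>0$ such that, for every sufficiently large $n$,
  some set $P$ of $n$ points has a Delaunay graph $\DG_C(P)$ with stretch
  factor at least
  \[
    c\left(\frac{\log n}{\log\log n}\right)^{1/4}.
  \]
\end{theorem}

\begin{corollary}
  The Delaunay graphs defined by a $d$-dimensional simplex have bounded
  stretch factor if and only if $d\le4$.
\end{corollary}

\begin{proof}
For $d\le4$, use Proposition~\ref{pr:upper} and affine invariance. For
$d\ge5$, a $d$-simplex is a join of a triangle and a $(d-3)$-simplex, so
Theorem~\ref{th:main} applies.
\end{proof}

To prove Theorem~\ref{th:main}, we may assume that $C$ is the
body~\eqref{eq:join}. We may also assume that $C_1$ and $C_2$ contain the
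unit balls centered at the origin, since translating or scaling them changes
$C$ by an affine map. All our points lie in the subspace
$\R\times\R^2\times\R^2$. We write them as $p=(\theta_p,y_p,z_p)$, and we
call $\theta_p$ the \emph{time} of $p$.

\begin{definition}
  A point $r$ \emph{blocks} the pair $\{p,q\}$ if, possibly after exchanging
  $p$ and $q$,
  \[
    |y_r-y_p|<\theta_r-\theta_p\qquad\text{and}\qquad|z_r-z_q|<\theta_q-\theta_r .
  \]
\end{definition}

In words, $y_r$ can be reached from $y_p$ by going forward in time at speed
less than $1$, and $z_r$ can be reached from $z_q$ by going backward in time
at speed less than $1$. The next lemma is the only place where the shape $C$
is used.

\begin{lemma}\label{le:block}
  If $r$ blocks $\{p,q\}$, then $r$ lies in the interior of every homothet
  of $C$ that contains $p$ and $q$.
\end{lemma}

\begin{proof}
Let $\gamma_i(x)=\inf\{\lambda>0:x\in\lambda C_i\}$. This function is
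continuous and subadditive, and $\gamma_i(x)\le|x|$. A homothet of $C$ has
the form
\[
  \{(\theta,y,z) : \gamma_1(y-y_0)\le\theta-\theta_0,\ \ \gamma_2(z-z_0)\le\theta_1-\theta\}.
\]
If it contains $p$ and $q$, then
\begin{align*}
  \gamma_1(y_r-y_0)&\le\gamma_1(y_p-y_0)+|y_r-y_p|<\theta_r-\theta_0,\\
  \gamma_2(z_r-z_0)&\le\gamma_2(z_q-z_0)+|z_r-z_q|<\theta_1-\theta_r. \qedhere
\end{align*}
\end{proof}

We certify that paths are long by putting labels on the points.

\begin{definition}
  A \emph{labeled set} is a set of points together with a real function on
  it. A finite labeled set $(P,f)$ is \emph{valid} if every pair
  $\{p,q\}\subset P$ with $|f(p)-f(q)|>|p-q|$ is blocked by a point of $P$.
  Two labeled sets are \emph{$h$-close} if every point of either set has a
  \emph{companion} in the other, that is, a point at distance at most $h$
  whose label differs by at most $h$.
\end{definition}

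By Lemma~\ref{le:block}, a blocked pair is not an edge. So if $(P,f)$ is
valid and $G=\DG_C(P)$, then
\begin{equation}\label{eq:cert}
  \dist_G(s,t)\ge|f(s)-f(t)|\qquad\text{for all }s,t\in P .
\end{equation}
Validity is preserved when we translate the points, add a constant to the
labels, or scale points and labels by the same positive factor.

Fix an integer $R\ge2$; our goal is a stretch factor of at least $R/2$. Put
\[
  \mu=\frac1{64R},\quad \eps=\frac{\mu}{48R},\quad K=\frac1{4\eps^2},\quad
  \eta=\frac1{2K},\quad \kappa=\frac{3R}{K}=\frac{\mu\eps}{4},\quad
  \delta=\frac{\mu\eta\eps}{2},\quad N=\frac1\delta .
\]
Here $K=O(R^4)$ and $N=O(R^7)$ are integers, and
$\delta<\eta<\eps<\mu\le1/128$. For $0\le k\le K$ let
$\rho_k=R\bigl(1-(1-1/K)^k\bigr)$. Then
\begin{equation}\label{eq:rho}
  \rho_0=0,\qquad 0\le\rho_k\le R,\qquad
  \rho_{k+1}=(1-2\eta)\rho_k+\kappa/3,\qquad \rho_K>0.63\,R .
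\end{equation}

A \emph{segment of level $k$} is a labeled set of the form
\[
  \{(\theta,\ y_0+\theta v,\ z_0+\theta w):\theta_0\le\theta\le\theta_0+T\},
  \qquad |v|^2,\,|w|^2\le\tfrac14-k\eps^2,
\]
in which the point at time $\theta$ has label $\rho_k\theta+c_0$ for some
constant $c_0$. We call $v,w\in\R^2$ its \emph{velocities} and $T>0$ its
\emph{duration}. At higher levels the labels grow faster, and fewer
velocities are allowed. The theorem rests on the following statement.

\begin{lemma}\label{le:key}
  For $0\le k\le K$, every segment of level $k$ and duration $T$ is
  $\delta T$-close to a valid labeled set with at most $(8N)^{k+1}$ points.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The segment from $(0,0,0)$ to $(1,0,0)$, labeled by $\rho_K\theta$, has level
$K$. Let $(P,f)$ be the valid set given by Lemma~\ref{le:key}, and let $s$
and $t$ be companions of the two endpoints. By~\eqref{eq:cert}
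and~\eqref{eq:rho},
\[
  \frac{\dist_G(s,t)}{|s-t|}\ge\frac{\rho_K-2\delta}{1+2\delta}>\frac R2 .
\]
The set $P$ has at most $(8N)^{K+1}=2^{O(R^4\log R)}$ points. Given a large
$n$, we can therefore choose $R=\Omega((\log n/\log\log n)^{1/4})$ with
$|P|\le n$. To reach exactly $n$ points, add points at distance greater than
$R$ from $P$. This creates no new edge between points of $P$, and every path
from $s$ to $t$ through an added point has length greater than $2R$.
\end{proof}

Blocking is an open condition, so the lower bound survives every sufficiently
small perturbation of $P$. In particular it holds for point sets in general
position.

It remains to prove Lemma~\ref{le:key}. We first describe the object that
replaces a segment. Let $v,w\in\R^2$ satisfy $|v|^2,|w|^2\le\frac14-\eps^2$,
and choose unit vectors $\bar v,\bar w\in\R^2$ with
\[
  \bar v\perp v\qquad\text{and}\qquad\bar w\perp w .
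\]
This choice is the reason why both $C_1$ and $C_2$ must have dimension at
least two. Let $\varphi$ and $\psi$ be the functions of period $3$ given on
$[0,3]$ by
\[
  \varphi(\theta)=\max(0,\,1-|\theta-2|),\qquad
  \psi(\theta)=\max(0,\,1-|\theta-1|).
\]
For signs $\alpha,\beta\in\{-1,+1\}$, define the \emph{strand}
\[
  \Gamma_{\alpha,\beta}(\theta)=
  \bigl(\theta,\ \ \theta v+\alpha\eps\varphi(\theta)\bar v,\ \
  \theta w+\beta\eps\psi(\theta)\bar w\bigr).
\]
Its $y$-component does not depend on $\beta$, and its $z$-component does not
depend on $\alpha$. Between consecutive integer times a strand is straight,
and by orthogonality its two velocities have squared norms at most
\begin{equation}\label{eq:pyth}
  |v|^2+\eps^2\qquad\text{and}\qquad|w|^2+\eps^2 .
\end{equation}
In particular, both components move at speed at most $1/2$. Moreover, if $p$
lies on $\Gamma_{\alpha,\beta}$ and $q$ lies on $\Gamma_{\alpha',\beta'}$,
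then projecting on $\bar v$ and $\bar w$ gives
\begin{equation}\label{eq:signs}
\begin{aligned}
  |p-q|&\ge\eps\bigl(\varphi(\theta_p)+\varphi(\theta_q)\bigr)&&\text{if }\alpha\ne\alpha',\\
  |p-q|&\ge\eps\bigl(\psi(\theta_p)+\psi(\theta_q)\bigr)&&\text{if }\beta\ne\beta'.
\end{aligned}
\end{equation}

\begin{definition}
  A strand is \emph{even} if $\alpha=\beta$, and \emph{odd} otherwise. For
  $0\le i\le N$, the \emph{piece} $X_i$ consists of the two odd strands
  during the time interval $[3i-2+\mu,\,3i]$ and the two even strands during
  $[3i,\,3i+2-\mu]$, restricted to times in $[0,3N]$. A strand is
  \emph{present} during these intervals. The \emph{chain} is
  $X=X_0\cup\dots\cup X_N$.
\end{definition}

Each piece is a star whose arms meet at time $3i$. Consecutive pieces overlap
in time, as Figure~\ref{fi:chain} shows, so $X$ has a point at every time in
$[0,3N]$.

\begin{figure}[t]
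\begin{center}
\begin{tikzpicture}[scale=0.66]
\foreach \pos/\pa/\pb/\isold/\isnew/\lab in {%
  0/0/0/1/0/{0}, 3/0/1/1/0/{1}, 6/0.2/0.8/1/1/{1+\mu}, 9/0.5/0.5/1/1/{1.5},
  12/0.8/0.2/1/1/{2-\mu}, 15/1/0/0/1/{2}, 18/0/0/0/1/{3}}
{
  \begin{scope}[shift={(\pos,0)}]
    \draw[gray] (-1.3,-1.3) rectangle (1.3,1.3);
    \draw[gray,dotted] (-1.3,0)--(1.3,0) (0,-1.3)--(0,1.3);
    \ifnum\isold=1
      \fill (\pa,\pb) circle (0.12);
      \fill (-\pa,-\pb) circle (0.12);
    \fi
    \ifnum\isnew=1
      \draw[fill=white] (-\pa,\pb) circle (0.12);
      \draw[fill=white] (\pa,-\pb) circle (0.12);
    \fi
    \node at (0,-1.85) {\small $\theta=\lab$};
  \end{scope}
}
\end{tikzpicture}
\end{center}
\caption{Cross-sections of the chain during one period. The horizontal
direction is $\bar v$ and the vertical direction is $\bar w$. Black points
belong to $X_0$ (even strands), and white points to $X_1$ (odd strands).}
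\label{fi:chain}
\end{figure}

We need two properties of the chain. The first is that its pieces do not
touch.

\begin{lemma}\label{le:sep}
  If $p\in X_i$ and $q\in X_j$, then $|p-q|\ge\mu\eps\,|i-j|$.
\end{lemma}

\begin{proof}
Assume that $i<j$. If $j\ge i+2$, then
$\theta_q-\theta_p\ge3(j-i)-4\ge j-i$, which is enough. Let $j=i+1$. We may
assume that $|\theta_p-\theta_q|<\mu$. Since $\theta_p\le3i+2-\mu$ and
$\theta_q\ge3i+1+\mu$, we get
\[
  \theta_p-3i\in(1,\,2-\mu]\qquad\text{and}\qquad\theta_q-3i\in[1+\mu,\,2).
\]
Thus $p$ lies on an even strand and $\psi(\theta_p)\ge\mu$, while $q$ lies on
an odd strand and $\varphi(\theta_q)\ge\mu$. The two strands differ in one of
their signs, and in either case~\eqref{eq:signs} gives $|p-q|\ge\mu\eps$.
\end{proof}

The second property supplies blocking points. It is essential that its error
term is proportional to $|p-q|$.

\begin{lemma}\label{le:mix}
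  Let $p,q\in X$ and $\theta_p\le\tau\le\theta_q$. There is a point $r\in X$
  with $\theta_r=\tau$ such that
  \[
    |y_r-y_p|\le\tfrac12(\tau-\theta_p)+2\mu|p-q|
    \qquad\text{and}\qquad
    |z_r-z_q|\le\tfrac12(\theta_q-\tau)+2\mu|p-q| .
  \]
\end{lemma}

\begin{proof}
Write $p=\Gamma_{\alpha,\beta}(\theta_p)$ and
$q=\Gamma_{\alpha',\beta'}(\theta_q)$, using strands that are present at
those times. Let $r^*=\Gamma_{\alpha,\beta'}(\tau)$. The speed bound gives
\[
  |y_{r^*}-y_p|\le\tfrac12(\tau-\theta_p)\qquad\text{and}\qquad
  |z_{r^*}-z_q|\le\tfrac12(\theta_q-\tau).
\]
If $r^*\in X$ we are done, so suppose not. Choose $i$ with $0\le i<N$ and
$\tau-3i\in[0,3]$. For $\tau-3i\in[0,1]$ we have $\varphi(\tau)=0$, so each
odd strand coincides at time $\tau$ with an even strand, which is present.
For $\tau-3i\in[2,3]$ we have $\psi(\tau)=0$, so each even strand coincides
at time $\tau$ with an odd strand, which is present. For
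$\tau-3i\in[1+\mu,2-\mu]$ all four strands are present. Only two cases are
left.

\smallskip\noindent\textbf{Case 1: $\tau-3i\in(1,1+\mu)$ and
$\beta'=-\alpha$.} Take the point $r=\Gamma_{\beta',\beta'}(\tau)$ of $X$.
Then $|r-r^*|=2\eps\varphi(\tau)\le2\mu\eps$, so it suffices to show that
$|p-q|\ge\eps$. This is clear if $\theta_q-\theta_p\ge\eps$. Otherwise
$\theta_p-3i\in(1-\eps,1+\mu)$, when only even strands are present, so
$\beta=\alpha\ne\beta'$. Both $\theta_p$ and $\theta_q$ are then within
$\mu+\eps<1/2$ of $3i+1$. Hence $\psi(\theta_p),\psi(\theta_q)\ge1/2$,
and~\eqref{eq:signs} gives $|p-q|\ge\eps$.

\smallskip\noindent\textbf{Case 2: $\tau-3i\in(2-\mu,2)$ and
$\beta'=\alpha$.} Take the point $r=\Gamma_{\alpha,-\alpha}(\tau)$ of $X$.
Then $|r-r^*|=2\eps\psi(\tau)\le2\mu\eps$, and again we need only
$|p-q|\ge\eps$. If $\theta_q-\theta_p<\eps$, then
$\theta_q-3i\in(2-\mu,2+\eps)$, when only odd strands are present, so
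$\alpha'=-\beta'\ne\alpha$. Now $\varphi(\theta_p),\varphi(\theta_q)\ge1/2$,
and~\eqref{eq:signs} gives $|p-q|\ge\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:key}]
We use induction on $k$. A segment of level $0$ has constant labels. We take
$N+1$ equally spaced points on it, including its endpoints, with the same
label. This set is valid, and it is $\delta T$-close to the segment because
the segment has length less than $2T$.

Assume that the lemma holds for some $k<K$, and let $I$ be a segment of level
$k+1$. After translating, scaling and shifting the labels, we may assume that
\[
  I=\{(\theta,\theta v,\theta w):0\le\theta\le3N\},\qquad
  \text{with labels }\rho_{k+1}\theta .
\]
Since $\delta\cdot 3N=3$, we need a valid set that is $3$-close to $I$. Let
$X$ be the chain built from $v$ and $w$.

\medskip\noindent\emph{Cutting the chain into segments.}
Call a time in $[0,3N]$ \emph{active} if it is at distance at least $\eta$
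from every integer, and let $X^\circ$ consist of the points of $X$ with
active time. Each period contributes eight straight segments to $X^\circ$.
In the first period, they are the two even strands during each of
$[\eta,1-\eta]$ and $[1+\eta,2-\mu]$, and the two odd strands during each of
$[1+\mu,2-\eta]$ and $[2+\eta,3-\eta]$.

Any two of these $8N$ segments are at distance at least $2\eta\eps$. Indeed,
if an integer time separates them, their times differ by at least $2\eta$.
Otherwise either their signs $\alpha$ differ and $\varphi\ge\eta$ on both, or
their signs $\beta$ differ and $\psi\ge\eta$ on both, and~\eqref{eq:signs}
applies.

Let $F(\theta)$ be the total length of the active times in $[0,\theta]$, so
that $|F(\theta)-(1-2\eta)\theta|\le\eta$. We label $X^\circ$ by
\[
  g(p)=\rho_kF(\theta_p)+\kappa i\qquad\text{for }p\in X^\circ\cap X_i .
\]
On each of the $8N$ segments, $g$ equals $\rho_k\theta$ plus a constant.
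By~\eqref{eq:pyth}, each of them is thus a segment of level $k$, and its
duration is at most $1$. By induction, each is $\delta$-close to a valid set
with at most $(8N)^{k+1}$ points. These sets are disjoint because
$2\delta<2\eta\eps$. Let $(P,f)$ be their union. It has at most $(8N)^{k+2}$
points and is $\delta$-close to $(X^\circ,g)$.

\medskip\noindent\emph{The set $(P,f)$ is $3$-close to $I$.}
A point $p\in X^\circ\cap X_i$ is within $2\eps$ of the point of $I$ with the
same time. Since $|i-\theta_p/3|\le1$, the recurrence in~\eqref{eq:rho} gives
\[
  |g(p)-\rho_{k+1}\theta_p|\le R\eta+\kappa .
\]
Conversely, every time in $[0,3N]$ is within $\eta$ of an active time, and
$X^\circ$ has a point at every active time. So every point of $I$ is within
$2\eps+2\eta<1$ of a point of $X^\circ$ whose label differs by at most
$2R\eta+\kappa=4R/K<1$. Hence $(X^\circ,g)$ is $1$-close to $I$, and $(P,f)$
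is $(1+\delta)$-close to $I$.

\medskip\noindent\emph{The set $(P,f)$ is valid.}
Pairs of points that come from the same segment satisfy the condition by
induction. Let $p',q'\in P$ come from different segments, and let $p,q$ be
companions of $p',q'$ on those segments, named so that
$\theta_p\le\theta_q$. Put $D=|p-q|$. Then $D\ge2\eta\eps$, and therefore
\begin{equation}\label{eq:delta}
  4\delta\le\mu D .
\end{equation}
Consider the interval $J=[\theta_p+8\mu D,\ \theta_q-8\mu D]$, which may be
empty.

\smallskip\noindent\textbf{Case 1: $J$ contains an active time $\tau$.}
Let $r\in X^\circ$ be the point given by Lemma~\ref{le:mix} for the time
$\tau$, and let $r'\in P$ be a companion of $r$. By~\eqref{eq:delta},
\begin{align*}
  |y_{r'}-y_{p'}|-(\theta_{r'}-\theta_{p'})
  &\le|y_r-y_p|-(\tau-\theta_p)+4\delta\\
  &\le-\tfrac12(\tau-\theta_p)+2\mu D+\mu D\ \le\ -\mu D\ <\ 0 .
\end{align*}
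In the same way, $\theta_q-\tau\ge8\mu D$ gives
$|z_{r'}-z_{q'}|<\theta_{q'}-\theta_{r'}$. So $r'$ blocks $\{p',q'\}$.

\smallskip\noindent\textbf{Case 2: $J$ contains no active time.}
Then $0\le F(\theta_q)-F(\theta_p)\le16\mu D$. Let $p\in X_i$ and $q\in X_j$.
We have $16\mu R=1/4$ and $\kappa=\mu\eps/4$, so Lemma~\ref{le:sep} gives
\[
  |g(p)-g(q)|\le16\mu RD+\kappa|i-j|\le D/4+D/4 .
\]
Using~\eqref{eq:delta} once more,
\[
  |f(p')-f(q')|\le D/2+2\delta\le D-2\delta\le|p'-q'| .
\]

In both cases the pair $\{p',q'\}$ satisfies the condition for validity. This
completes the induction.
\end{proof}

\section{Conclusion and perspectives}

Chew's theorem on TD-Delaunay triangulations holds in dimensions three and
four, and fails in every higher dimension. Both proofs reflect the same
count. A $4$-simplex has five facets, so one end of a pair always has at most
two deficits. A $5$-simplex has six, which can be split three against three,
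and each group of three leaves a whole plane in which to move sideways.

We have not tried to optimize the constant in Proposition~\ref{pr:upper}, and
we leave open the exact stretch factors in dimensions three and four. For
$d\ge5$ we do not know whether the worst-case stretch factor is bounded by a
power of $\log n$.

Our results do not settle the $L_1$- and $L_\infty$-Delaunay graphs in higher
dimension. Lemma~\ref{le:block} relies on an asymmetry of joins: only the
earlier point constrains $y$, and only the later point constrains $z$. This
is what allows a strand to begin or end without creating a shortcut. It would
be interesting to know whether central symmetry of a polytope is enough to
restore the spanner property in all dimensions.

\begin{thebibliography}{BGHP12}
\small

\bibitem[BCCS08]{BCCS08}
P.~Bose, P.~Carmi, S.~Collette, and M.~Smid.
On the stretch factor of convex Delaunay graphs.
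arXiv:0804.1041, 2008.

\bibitem[BDN23]{BDN23}
P.~Bose, J.-L. De~Carufel, and S.~Njoo.
The exact spanning ratio of the parallelogram Delaunay graph.
arXiv:2312.14305.

\bibitem[BGHI10]{BGHI10}
N.~Bonichon, C.~Gavoille, N.~Hanusse, and D.~Ilcinkas.
Connections between Theta-graphs, Delaunay triangulations, and orthogonal surfaces.
In \emph{Proc. WG}, 2010.

\bibitem[BGHP12]{BGHP12}
N.~Bonichon, C.~Gavoille, N.~Hanusse, and L.~Perkovi\'c.
The stretch factor of $L_1$- and $L_\infty$-Delaunay triangulations.
arXiv:1202.5127, 2012.

\bibitem[BPS98]{BPS98}
D.~Bayer, I.~Peeva, and B.~Sturmfels.
Monomial resolutions.
\emph{Math. Res. Lett.}, 5, 1998.

\bibitem[BS13]{BS13}
P.~Bose and M.~Smid.
On plane geometric spanners: a survey and open problems.
\emph{Comput. Geom.}, 46, 2013.

\bibitem[Che86]{Chew86}
L.~P. Chew.
There is a planar graph almost as good as the complete graph.
In \emph{Proc. SoCG}, pages 169--177, 1986.

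\bibitem[Che89]{Chew89}
L.~P. Chew.
There are planar graphs almost as good as the complete graph.
\emph{J. Comput. System Sci.}, 39:205--219, 1989.

\bibitem[CJ22]{CJ22}
A.~Com\u{a}neci and M.~Joswig.
Asymmetric tropical distances and power diagrams.
arXiv:2206.09163, 2022.

\bibitem[DFS90]{DFS90}
D.~P. Dobkin, S.~J. Friedman, and K.~J. Supowit.
Delaunay graphs are almost as good as complete graphs.
\emph{Discrete Comput. Geom.}, 5, 1990.

\bibitem[DPT20]{DPT20}
M.~Dennis, L.~Perkovi\'c, and D.~T\"urko\u{g}lu.
The stretch factor of hexagon-Delaunay triangulations.
In \emph{Proc. SoCG}, 2020. arXiv:1711.00068.

\bibitem[GI18]{GI18}
D.~Gon\c{c}alves and L.~Isenmann.
Dushnik-Miller dimension of TD-Delaunay complexes.
arXiv:1803.09576, 2018.

\bibitem[JLZ18]{JLZ18}
Y.~Jin, J.~Li, and W.~Zhan.
Odd Yao-Yao graphs are not spanners.
In \emph{Proc. SoCG}, 2018.

\bibitem[MCD26]{MCD26}
G.~Mo, K.~Cheng, and H.~Ding.
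The stretch factor of planar Delaunay triangulations is nearly determined.
arXiv:2609.07979, 2026.

\bibitem[Nas54]{Nash54}
J.~Nash.
$C^1$ isometric imbeddings.
\emph{Ann. of Math.}, 60, 1954.

\bibitem[Ram26]{Ram26}
Ramulus: a multi-agent system for sustained research, from first idea to closure.
arXiv:2612.41435.

\bibitem[RSSW22]{RSSW22}
A.~van Renssen, Y.~Sha, Y.~Sun, and S.~Wong.
The tight spanning ratio of the rectangle Delaunay triangulation.
arXiv:2211.11987, 2022.

\bibitem[Xia13]{Xia13}
G.~Xia.
The stretch factor of the Delaunay triangulation is less than 1.998.
\emph{SIAM J. Comput.}, 42, 2013.

\bibitem[XZ11]{XZ11}
G.~Xia and L.~Zhang.
Toward the tight bound of the stretch factor of Delaunay triangulations.
In \emph{Proc. CCCG}, pages 175--180, 2011.

\end{thebibliography}

\end{document}
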